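\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Fusion systems and $SU_4(\lowercase{p})$]{A counting proof of the classification of fusion systems on a Sylow $\lowercase{p}$-subgroup of $SU_4(\lowercase{p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moragues Moncho's theorem on the saturated fusion systems supported on a Sylow $p$-subgroup of $SU_4(p)$. For $p\geq 5$, the essential subgroups and their automizers are found by three counting arguments in projective spaces over $\Fp$. Neither the Classification of Finite Simple Groups nor the theory of amalgams is used in this case.
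\end{abstract}
\maketitle

\section{Introduction}

Throughout, $S$ denotes a Sylow $p$-subgroup of $SU_4(p)$. Moragues Moncho \cite{MM} determined the saturated fusion systems on $S$, and our aim is a short and elementary proof of his theorem. Terminology for fusion systems follows \cite{AKO}. The lists of examples for $p=2$ and $p=3$ are due to Oliver \cite{Ol} and to Baccanelli, Franchi and Mainardis \cite{BFM}. They are quoted in \cite{MM}, whose main work concerns $p\geq 5$, and we quote them too.

The proof in \cite{MM} uses the Classification of Finite Simple Groups to recognize $\Omega_4^-(p)$ on its natural module. Van Beek \cite{vB1} has since extended the theorem to Sylow $p$-subgroups of $PSU_4(p^n)$. He identifies the fusion systems through the uniqueness of weak BN-pairs \cite{DS}, and he needs the Classification at the same point; see also \cite[Section 1]{vB2}. We treat only $n=1$.

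The result is as follows.

\begin{thm}[{\cite[Theorem 1.1]{MM}}]\label{main}
Let $\FF$ be a saturated fusion system on $S$, with $O_2(\FF)=1$ in case $p=2$. Then $\FF$ is realizable, and it is constrained unless $O_p(\FF)=1$. The systems with $O_p(\FF)=1$ are described as follows.
\begin{itemize}
\item If $p=2$, then $\FF$ is isomorphic to the fusion system of $GL_4(2)$ or to that of $PSp_4(q)$, where $q\equiv\pm3\pmod 8$ may be chosen arbitrarily.
\item If $p=3$, then $\FF\cong\FF_S(G)$, where $G$ is
\begin{enumerate}
\item[(i)] an almost simple group with socle $McL$, $U_4(3)$ or $Co_2$; or
\item[(ii)] $L_6(q)$ with $q\equiv4,7\pmod 9$, or $U_6(q)$ with $q\equiv 2,5\pmod 9$; or
\item[(iii)] the extension of a group in {\rm(ii)} by a field automorphism of order $2$.
\end{enumerate}
The groups in {\rm(ii)} all give the same system up to isomorphism, as do those in {\rm(iii)}.
\item If $p\geq5$, then $G\mapsto\FF_S(G)$ is a bijection from the groups $G$ with $PSU_4(p)\leq G\leq\Aut(PSU_4(p))$, up to conjugacy, to the systems $\FF$, up to isomorphism.
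\end{itemize}
\end{thm}

The last item is stated in the precise form established in \cite[Section 5]{MM}.

We keep the outline of \cite{MM}. For odd $p$, an essential subgroup is either the elementary abelian subgroup $V$ of order $p^4$ or the extraspecial subgroup $Q$ of order $p^5$, and a torus coming from the automizer of $V$ is used to locate the automizer of $Q$. What changes is the way the automizers are found. For $V$, we count the planes meeting the orbit of the point $Z(S)$, and this forces the orbit to be an elliptic quadric. The count is of the kind used by Thas \cite{Th} to show that semi-ovoids in $PG(3,q)$ are ovoids. For $Q$, the fixed spaces of the Sylow $p$-subgroups on $Q/Z(S)$ meet trivially, so there are at most $p^2+1$ of them; this bound also appears in \cite{MM}. We observe that it is too small to accommodate a long orbit of the torus, and only $p+1$ explicit subspaces remain.

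These two counts take the place of the Classification, the Hall--Higman theorem, results on quadratic action and the list of conjugacy classes of $Sp_4(p)$. They also produce the automizers as explicit groups of matrices, so that uniqueness of the fusion system follows almost at once.

Section \ref{sec:prelim} collects the background. In Section \ref{sec:structure} we put coordinates on $S$ and carry out the two counts. Section \ref{sec:essential} finds the essential subgroups, and Section \ref{sec:class} completes the proof of Theorem \ref{main}. No result of \cite{MM}, \cite{vB1} or \cite{vB2} is used. Maps act on the right.

\section{Preliminaries}\label{sec:prelim}

In this section $\FF$ is a saturated fusion system on an arbitrary finite $p$-group $S$. A subgroup $E<S$ is \emph{$\FF$-essential} if it is $\FF$-centric and fully $\FF$-normalized, and $\Out_\FF(E)$ has a strongly $p$-embedded subgroup. In that case $C_S(E)\leq E$, the group $\Out_S(E)\cong N_S(E)/E$ is a Sylow $p$-subgroup of $\Out_\FF(E)$, and $O_p(\Out_\FF(E))=1$.

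We need four standard facts. The first three are \cite[I.3.5, I.4.5, I.4.9]{AKO}, and the last follows from the saturation axioms and the Frattini argument.

\begin{thm}\label{standard}\leavevmode
\begin{enumerate}
\item $\FF$ is generated by the groups $\Aut_\FF(E)$, where $E=S$ or $E$ is essential.
\item A subgroup is normal in $\FF$ if and only if, for each such $E$, it lies in $E$ and is $\Aut_\FF(E)$-invariant.
\item If $\FF$ is constrained, that is, has a normal centric subgroup, then $\FF$ is realizable.
\item Let $E$ be characteristic in $S$. Each element of $\Aut_\FF(E)$ normalizing $\Aut_S(E)$ extends to an element of $\Aut_\FF(S)$. Hence $\Aut_\FF(E)=O^{p'}(\Aut_\FF(E))\cdot\Aut_\FF(S)|_E$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{chain}
Let $E$ be $\FF$-essential. Then $\Out_\FF(E)$ acts faithfully on $E/\Phi(E)$. If $X\leq N_S(E)$ centralizes every factor of a series $1=E_0\leq\dots\leq E_n=E$ of characteristic subgroups of $E$, then $X\leq E$.
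\end{lemma}

\begin{proof}
The elements of $\Aut_\FF(E)$ which centralize $E/\Phi(E)$ form a normal $p$-subgroup, and so do those which centralize all the factors \cite[5.1.4, 5.3.2]{Go}. Both subgroups therefore lie in $\Inn(E)$, and $C_S(E)\leq E$.
\end{proof}

The next lemma is known, and \cite{MM} takes the corresponding fact about essential subgroups from \cite{Gr}. We give a direct proof.

\begin{lemma}\label{GL3}
If $G\leq GL_3(p)$ has a strongly $p$-embedded subgroup $H$, then $p^2\nmid|G|$.
\end{lemma}

\begin{proof}
The index $n=|G:H|>1$ is prime to $p$, and each nontrivial $p$-element of $G$ fixes exactly one coset of $H$. Suppose that $T\in\Syl_p(H)$ has order at least $p^2$. Then $n\geq p^2+1$. Also $T$ contains the centre of a Sylow $p$-subgroup of $GL_3(p)$, so it contains a transvection. Choose conjugates $\tau_1,\dots,\tau_n$ of this transvection, one fixing each coset. No two of them generate a $p$-group, since a $p$-group fixes a coset.

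Let the point $P_i$ and the line $\ell_i\ni P_i$ of the projective plane be the centre and the axis of $\tau_i$. Let $i\neq j$. If $P_i\in\ell_j$, then $\tau_i$ and $\tau_j$ centralize the factors of $0<P_i\leq P_i+P_j<\Fp^3$, and so generate a $p$-group. Thus $P_i\notin\ell_j$. In particular the $P_i$ are distinct, and at most $p$ points of the plane are not among them. Each $\ell_j$ contains $p$ of these remaining points. Hence $\ell_1=\ell_2$, although $P_1\notin\ell_2$.
\end{proof}

\section{Structure of \texorpdfstring{$S$}{S}}\label{sec:structure}

Put $K=\mathbb{F}_{p^2}$, and for $y,u\in K$ write $\bar y=y^p$, $\nu(y)=y\bar y$ and $\beta(y,u)=y\bar u+\bar yu$. The $\Fp$-bilinear form $\beta$ is symmetric and nondegenerate. If $p$ is odd and $y\neq0$, then $\beta(y,y)=2\nu(y)\neq0$.

We realize $GU_4(p)$ as the isometry group of the skew-Hermitian form with matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. It contains
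\[
n(Y)=\begin{pmatrix}I&Y\\0&I\end{pmatrix}\quad\text{and}\quad m(g)=\begin{pmatrix}(\bar g^{T})^{-1}&0\\0&g\end{pmatrix},
\]
where $g\in GL_2(K)$ and $Y=\left(\begin{smallmatrix}x&y\\\bar y&z\end{smallmatrix}\right)$ with $x,z\in\Fp$ and $y\in K$. We have $n(Y)^{m(g)}=n(\bar g^TYg)$. Write $(x,y,z)$ for $n(Y)$, and let $V\cong\Fp^4$ be the group of these elements. Let $U$ be the group of elements $\hat u=m\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ with $u\in K$. Then $V\rtimes U$ has order $p^6$, so we take $S=V\rtimes U$, and we identify $S$ with its image in $L=PSU_4(p)$. The action of $U$ on $V$ is
\begin{equation}\label{action}
(x,y,z)^{\hat u}=\bigl(x,\ y+xu,\ z+\beta(y,u)+x\nu(u)\bigr).
\end{equation}
Set
\[
Z=\{(0,0,z)\mid z\in\Fp\},\qquad W=\{(0,y,z)\mid y\in K,\ z\in\Fp\},\qquad Q=WU.
\]
We identify $S/W=V/W\times Q/W$ with $\Fp\oplus K$. If $g,h\in S$ have images $(x,u)$ and $(x',u')$, then \eqref{action} gives
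\begin{equation}\label{comm}
[(0,y,z),g]=(0,0,\beta(y,u))\qquad\text{and}\qquad[g,h]\in(0,\ xu'-x'u,\ 0)Z.
\end{equation}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $Z(S)=[W,S]=Z$, $S'=\Phi(S)=W$, $C_S(W)=V$, and $Q$ is extraspecial with centre $Z$.
\item Let $g\in S\setminus W$. Then $C_{S/Z}(gZ)$ equals $Q/Z$ if $g\in Q$, and $\langle g\rangle W/Z$ otherwise. In both cases it is abelian.
\item $Z$, $W$, $V$ and $Q$ are characteristic in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read off from \eqref{comm}. Part (3) follows, as $Q/Z$ is the only centralizer in (2) of order $p^4$.
\end{proof}

Let $D\leq\Aut(L)$ be generated by the automorphisms induced by the diagonal matrices $m(\diag(g_1,g_2))$ of $GU_4(p)$ and by the field automorphism. The latter acts on $S$ by $y\mapsto\bar y$, $u\mapsto\bar u$. With $a=\nu(g_1)\in\Fp^\times$ and $b=g_2/g_1\in K^\times$, the former act as
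\[
\delta(a,b):\quad(x,y,z)\mapsto(ax,\ aby,\ a\nu(b)z),\qquad u\mapsto bu.
\]
Only scalar matrices give $a=b=1$. So $D$ acts faithfully on $S/W$, as the group $\Fp^\times\times\Gamma L_1(K)$ of order $2(p-1)(p^2-1)$, and we regard $D$ as a subgroup of $\Aut(S)$ as well.

The diagonal matrices of $SU_4(p)$ are those with $g_1g_2\in\Fp$. Their image $D_0\leq D$ is generated by the elements
\[
t_s=\delta(\nu(s)^{-1},s^2)\quad(s\in K^\times)\qquad\text{and}\qquad h_a=\delta(a^2,a^{-1})\quad(a\in\Fp^\times),
\]
which come from $\diag(s^{-1},s)$ and $\diag(a,1)$. We use the following standard facts about $L$, for odd $p$; see \cite[Chapter 2]{GLS}. We have $N_L(S)=SD_0$ and $\Aut(L)=LD$, so $D\cap L=D_0$. The group $D/D_0\cong\Out(L)$ is dihedral of order $2\gcd(4,p+1)$. Finally, $V$ and $Q$ are the unipotent radicals of the two maximal parabolic subgroups of $L$ containing $S$.

\begin{lemma}\label{autS}
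$\Aut(S)=B\rtimes D$, where $B=C_{\Aut(S)}(S/W)$ is a $p$-group.
\end{lemma}

\begin{proof}
Since $W=\Phi(S)$, the group $B$ is a $p$-group. Let $\alpha\in\Aut(S)$ act as the scalar $a$ on $V/W$ and as the $\Fp$-linear map $f$ on $Q/W=K$. We must show that $f\in\Gamma L_1(K)$. For $p=2$ there is nothing to prove, as $\Gamma L_1(4)=GL_2(2)$. Let $p$ be odd. By \eqref{comm}, $\alpha$ acts on $W/Z$ as $af$, and so $f$ preserves $\beta$ up to a scalar. After composing $f$ with multiplication by an element of $K^\times$, we may assume that $f$ fixes $1$. Then $f$ is an isometry acting as $\pm1$ on $1^\perp$, so it is the identity or $y\mapsto\bar y$.
\end{proof}

We turn to the overgroups of $U$ in $GL(V)$. Subspaces of $V$ of dimension $1$ and $3$ are called points and planes. For $c\in\Fp$, put
\[
\OO_c=\{Z\}\cup\{\langle(1,y,\nu(y)+c)\rangle\mid y\in K\}.
\]
By \eqref{action}, the sets $\OO_c\setminus\{Z\}$ are the orbits of $U$ on the points outside $W$. The set $\OO_0$ is the elliptic quadric of the form $\det Y=xz-\nu(y)$. The matrices $m(g)$ with $g\in SL_2(K)$ induce on $V$ the group $\Omega=\Omega_4^-(p)\cong PSL_2(p^2)$ of this form. It contains $U$ and every $t_s|_V$. The map $\tau_c:(x,y,z)\mapsto(x,y,z+cx)$ commutes with $U$ and takes $\OO_0$ to $\OO_c$.

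\begin{prop}\label{propV}
Let $p$ be odd, and let $G\leq GL(V)$ have $U$ as a non-normal Sylow $p$-subgroup. Then the $G$-orbit of $Z$ is $\OO_c$ for some $c\in\Fp$. If $p\geq5$, then $O^{p'}(G)=\Omega^{\tau_c}$.
\end{prop}

\begin{proof}
For $u\neq0$, the map $(\hat u-1)^2$ sends $(x,y,z)$ to $(0,0,2x\nu(u))$, so it has image $Z$ and kernel $W$. We deduce the following.
\begin{equation}\label{star}
\text{Let $u\neq0$ and $g\in G$. If $\hat u$ fixes $Zg$ then $Zg=Z$, and if $\hat u$ fixes $Wg$ then $Wg=W$.}
\end{equation}
Indeed, $U^g$ is a Sylow $p$-subgroup of the stabilizer of $Zg$. If $\hat u$ fixes $Zg$, then $\hat u\in U^{gh}$ for some $h$ in this stabilizer, and so $(\hat u-1)^2$ has image $Zgh=Zg$. The same argument with kernels applies to $Wg$.

Suppose that $G$ fixes $Z$. Then each $Wg$ contains $Z$ and some vector $(0,u,0)\neq0$. It therefore contains $[V,\hat u]$ and is fixed by $\hat u$, so $Wg=W$. Now the kernel of the action of $G$ on the factors of $0<Z<W<V$ is a normal $p$-subgroup containing $U$, a contradiction.

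Let $\OO$ be the orbit of $Z$. Every point of $W$ is fixed by some $\hat u\neq1$, so \eqref{star} shows that $Z$ is the only point of $\OO$ in $W$. Thus $\OO$ is the union of $k\geq1$ of the sets $\OO_c$, and $|\OO|=1+kp^2$. Each of the $p^2+p$ planes through $Z$ other than $W$ contains $p$ points of every $\OO_c\setminus\{Z\}$. By transitivity, every point of $\OO$ lies on one plane meeting $\OO$ in a single point, and on $p^2+p$ planes meeting $\OO$ in $1+kp$ points. The number of planes meeting $\OO$ is therefore
\[
(1+kp^2)+(p^2+p)\,\frac{1+kp^2}{1+kp}.
\]
This is strictly increasing in $k$, and for $k=1$ it is already $(1+p^2)(1+p)$, the number of all planes. Hence $k=1$.

Now let $p\geq5$. Conjugating by $\tau_c^{-1}$, we may assume that $\OO=\OO_0$. Any quadratic form vanishing on $\OO_0$ is a multiple of $\det$. To see this, note that it has no term in $z^2$, so after subtracting a multiple of $\det$ it reads $z\ell(y)+f(x,y)$ with $\ell$ linear. Then $\nu(y)\ell(y)+f(1,y)$ vanishes on $K=\Fp^2$ and has degree less than $p$, whence $\ell=0$ and $f=0$. So $G$ lies in the group of similarities of $\det$, in which $\Omega$ is normal of index prime to $p$. The group $\Omega$ has $p^2+1$ Sylow $p$-subgroups. The group $G$ has at least as many, since each point of $\OO$ is the unique fixed point of one of them. Thus $O^{p'}(G)=\Omega$.
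\end{proof}

Next consider $M=Q/Z$. We identify it with $K\oplus K$, writing $(y,u)$ for the coset of $(0,y,0)\hat u$. The commutator map gives the symplectic form
\[
\langle(y,u),(y',u')\rangle=\beta(y,u')-\beta(y',u).
\]
As $Q$ is extraspecial, $\Out(Q)$ acts faithfully on $M$, and it preserves this form up to scalars. Let $\Lambda\cong SL_2(p)$ consist of the maps $(y,u)\mapsto(y,u)g$ with $g\in SL_2(\Fp)$. By \eqref{comm}, $\Out_S(Q)$ is the subgroup
\[
R=\{(y,u)\mapsto(y+cu,u)\mid c\in\Fp\}
\]
of $\Lambda$. The element $h_a$ acts on $M$ as $\diag(a,a^{-1})\in\Lambda$, and $t_s$ acts as $(y,u)\mapsto(s\bar s^{-1}y,s^2u)$.

\begin{prop}\label{propQ}
Let $p\geq5$, and let $G\leq GL(M)$ preserve the symplectic form up to scalars. Suppose that $G$ contains the maps induced by all the $t_s$, and has $R$ as a non-normal Sylow $p$-subgroup. Then $O^{p'}(G)=\Lambda$.
\end{prop}

\begin{proof}
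For $R'\in\Syl_p(G)$, call the totally isotropic $2$-space $C_M(R')=[M,R']$ the \emph{axis} of $R'$. The axis of $R$ is $A=\{(y,0)\mid y\in K\}$. Two Sylow $p$-subgroups with the same axis commute, and so coincide.

We claim that distinct axes meet trivially. If not, we may suppose that $R'$ has axis $A'$ with $A\cap A'=\langle v\rangle$, where $v=(y,0)\neq0$. The group $H=\langle R,R'\rangle$ preserves the form and fixes $v$, so it centralizes $\langle v\rangle$ and $M/v^\perp$. Choose $u\neq0$ with $\beta(y,u)=0$. Then $(0,u)\in v^\perp$, and $u\notin\Fp y$ because $\beta(y,y)\neq0$. So $R$ acts nontrivially on the $2$-space $v^\perp/\langle v\rangle$, fixing $A/\langle v\rangle$. By symmetry $R'$ acts nontrivially, fixing $A'/\langle v\rangle$. Hence $H$ induces $SL_2(p)$ on this space. The kernel is a $p$-group, and is trivial because $p^2\nmid|G|$. Let $j$ be the central involution of $H\cong SL_2(p)$. Then $M=C_M(j)\oplus[M,j]$, and both summands have dimension $2$. The perfect group $H$ acts on $C_M(j)$ as a $p$-group, hence trivially. As $R$ also fixes a nonzero vector of $[M,j]$, we get $\dim C_M(R)\geq3$. This proves the claim.

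It follows that there are at most $(p^4-1)/(p^2-1)=p^2+1$ axes. Each axis other than $A$ is a complement to $A$, so it has the form
\[
A_{c,e}=\{(cu+e\bar u,\ u)\mid u\in K\}
\]
with $c,e\in K$, and $c\in\Fp$ because the axis is totally isotropic. For fixed $e$, the group $R$ permutes the $p$ spaces $A_{c,e}$ transitively. Hence at most $p$ values of $e$ occur among the axes. On the other hand, $t_s$ replaces $e$ by $es\bar s^{-3}=es^{1-3p}$. So if some $e\neq0$ occurs, then at least
\[
\frac{p^2-1}{\gcd(3p-1,\ p^2-1)}
\]
values occur. The denominator divides $(3p-1)(3p+1)-9(p^2-1)=8$, so this number exceeds $p$ when $p\geq11$. For $p=5$ and $p=7$ it equals $12$. Therefore only $e=0$ occurs. Since $R$ is not normal, the axes are exactly $A$ and the $p$ spaces $A_{c,0}$.

A generator of the Sylow $p$-subgroup with axis $A_{0,0}$ has the form $(y,u)\mapsto(y,u+yf)$ with $f\neq0$ linear. It takes $A$ to some $A_{c,0}$, so $f$ is a scalar in $\Fp$. This generator and $R$ generate $\Lambda$. Finally, $\Lambda$ has $p+1$ Sylow $p$-subgroups, and these are all the Sylow $p$-subgroups of $G$.
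\end{proof}

\section{\texorpdfstring{$\FF$}{F}-essential subgroups}\label{sec:essential}

From now on $\FF$ is a saturated fusion system on $S$.

\begin{thm}\label{essential}
If $E$ is $\FF$-essential, then $E\in\{V,Q\}$, or $p=2$ and $V<E<S$.
\end{thm}

\begin{proof}
Let $E$ be a counterexample. As $C_S(E)\leq E$, we have $Z\leq E$ and $E\nleq V$. Since $[W,S]=Z$, the group $W$ normalizes $E$.

Suppose first that $E/Z$ is nonabelian. By Lemma \ref{basic}(2), $Z(E/Z)=(E\cap W)/Z$, and in particular $Z(E)\leq W$. So $W$ centralizes $Z(E)$ and $E/Z(E)$, and Lemma \ref{chain} gives $W\leq E$. Then $E/W$ is not cyclic, so $E$ is maximal in $S$. If $V\nleq E$, then $Z(E)$ is centralized by $EV=S$, and $Z(E)=Z$. If $V<E$, then $p$ is odd and $E=V\langle\hat u\rangle$, so $[E,E,E]=[V,\hat u,\hat u]=Z$. In both cases $Z$ is characteristic in $E$, and hence so is $W$. But $S$ centralizes the factors of $1<Z<W<E$, contrary to Lemma \ref{chain}.

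Thus $E/Z$ is abelian. We show that
\begin{equation}\label{small}
|E/\Phi(E)|\leq p^3\qquad\text{and}\qquad|N_S(E):E|\geq p^2.
\end{equation}
If $E<Q$, then $Q$ centralizes $Z$ and $E/Z$, so $E'\neq Z$ by Lemma \ref{chain}. Hence $E$ is an abelian normal subgroup of $Q$. It has order at most $p^3$, and \eqref{small} holds.

Otherwise choose $g\in E\setminus Q$. Lemma \ref{basic}(2) gives $E=\langle g\rangle(E\cap W)$, so $g\notin V$ and $|E|=p|E\cap W|$. Either $|E|\leq p^3$, or $E=\langle g\rangle W$ is nonabelian of order $p^4$. This gives the first inequality. The map $h\mapsto[g,h](E\cap W)$ is a homomorphism from $S$ to $W/(E\cap W)$ whose kernel normalizes $E$. So $|N_S(E)|\geq p^3|E\cap W|=p^2|E|$, which is the second inequality.

By \eqref{small} and Lemma \ref{chain}, $\Out_\FF(E)$ embeds in $GL_3(p)$ and has order divisible by $p^2$. This contradicts Lemma \ref{GL3}.
\end{proof}

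\section{Classification of the fusion systems on \texorpdfstring{$S$}{S}}\label{sec:class}

We first separate off the constrained systems.

\begin{prop}\label{dichotomy}
Let $p$ be odd. If $V$ and $Q$ are both essential, then $O_p(\FF)=1$. Otherwise $\FF$ is constrained, and so it is realizable and $O_p(\FF)\neq1$.
\end{prop}

\begin{proof}
Suppose that both are essential. By Theorem \ref{standard}(2), $O_p(\FF)$ is an $\Aut_\FF(V)$-invariant subgroup of $V\cap Q=W$. If it were nontrivial it would contain $Z=Z(S)$, whereas Proposition \ref{propV} shows that the orbit of $Z$ leaves $W$.

Otherwise Theorem \ref{essential} leaves at most one essential subgroup. Let $E$ be that subgroup, or $S$ if there is none. Then $E$ is centric and characteristic in $S$, and Theorem \ref{standard}(2) and (3) apply.
\end{proof}

The next proposition shows that, for $p\geq5$, the remaining systems are determined by $\Aut_\FF(S)$.

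\begin{prop}\label{unique}
Suppose that $p\geq5$, that $V$ and $Q$ are essential, and that $\Aut_\FF(S)=\Inn(S)X$ with $X\leq D$. Then
\[
D_0\leq X,\qquad O^{p'}(\Aut_\FF(V))=\Omega,\qquad O^{p'}(\Out_\FF(Q))=\Lambda.
\]
In particular, $X$ determines $\FF$.
\end{prop}

\begin{proof}
Recall that $D$ acts faithfully on $S/W$. So an element of $D$ lies in $X$ as soon as its action on $S/W$ is induced by some element of $\Aut_\FF(S)$.

By Proposition \ref{propV}, $Z$ has orbit $\OO_c$ under $\Aut_\FF(V)$, and $O^{p'}(\Aut_\FF(V))=\Omega^{\tau_c}$, for some $c$. The element $(t_s|_V)^{\tau_c}$ of this group normalizes $U=\Aut_S(V)$, and acts on $U$ and on $V/W$ as $t_s$ does. By Theorem \ref{standard}(4) it extends to an element of $\Aut_\FF(S)$, which acts on $S/W=V/W\times Q/W$ as $t_s$ does. Hence $t_s\in X$ for all $s\in K^\times$, and so $t_s$ preserves $\OO_c$. But $t_s$ takes $\langle(1,0,c)\rangle$ to $\langle(1,0,\nu(s)^2c)\rangle$. As $p\geq5$, we can choose $s$ with $\nu(s)^2\neq1$, and therefore $c=0$.

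Proposition \ref{propQ} now applies to $\Out_\FF(Q)$, and gives $O^{p'}(\Out_\FF(Q))=\Lambda$. The element $\diag(a,a^{-1})$ of $\Lambda$ normalizes $R$, so it is induced by an element of $\Aut_\FF(S)$. This element acts as $a^{-1}$ on $Q/W$ and as $a$ on $W/Z$, hence as $a^2$ on $V/W$ by \eqref{comm}. Thus $h_a\in X$, and $D_0\leq X$.

By Theorem \ref{standard}(4), $X$ now determines $\Aut_\FF(V)$ and $\Aut_\FF(Q)$. It therefore determines $\FF$, by Theorems \ref{standard}(1) and \ref{essential}.
\end{proof}

\begin{thm}\label{large}
Let $p\geq5$. The map $G\mapsto\FF_S(G)$ induces a bijection from the $\Aut(L)$-conjugacy classes of groups $G$ with $L\leq G\leq\Aut(L)$ to the isomorphism classes of saturated fusion systems $\FF$ on $S$ with $O_p(\FF)=1$. There are $5$ classes if $p\equiv1\pmod4$, and $8$ if $p\equiv3\pmod4$.
\end{thm}

\begin{proof}
The groups $G$ in question are the groups $LX$ with $D_0\leq X\leq D$. Put $\FF_X=\FF_S(LX)$. As $N_{LX}(S)=SX$, we have $\Aut_{\FF_X}(S)=\Inn(S)X$. The subgroups $V$ and $Q$ are essential in $\FF_X$, being the unipotent radicals of the rank one parabolic subgroups of $L$. So $O_p(\FF_X)=1$ by Proposition \ref{dichotomy}.

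Conversely, let $O_p(\FF)=1$, so that $V$ and $Q$ are essential. By Lemma \ref{autS} and the Schur--Zassenhaus theorem, $\Inn(S)$ has a complement in $\Aut_\FF(S)$, and this complement is conjugate in $\Aut(S)$ to a subgroup $X$ of $D$. Replacing $\FF$ by an isomorphic system, we may assume that $\Aut_\FF(S)=\Inn(S)X$. Proposition \ref{unique} gives $D_0\leq X$. Applied to both $\FF$ and $\FF_X$, it gives $\FF=\FF_X$.

An isomorphism from $\FF_X$ to $\FF_{X'}$ conjugates $\Inn(S)X$ to $\Inn(S)X'$ in $\Aut(S)$. Reducing modulo $B$, we see that $X$ and $X'$ are conjugate in $D$. Conversely, an element of $D$ conjugating $X$ to $X'$ takes $LX$ to $LX'$, and $\FF_X$ to $\FF_{X'}$. So both sets of classes correspond to the conjugacy classes of subgroups of $D/D_0\cong\Out(L)$. This group is $C_2\times C_2$ or the dihedral group of order $8$, with $5$ and $8$ classes of subgroups respectively.
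\end{proof}

For $p=2$, the group $S$ is isomorphic to a Sylow $2$-subgroup of $GL_4(2)$. We use Oliver's result \cite[Proposition 5.1]{Ol} in the following form: every reduced fusion system on this group is isomorphic to that of $GL_4(2)$, or to that of $PSp_4(q)$ for each $q\equiv\pm3\pmod8$. Here $\FF$ is \emph{reduced} if $O_2(\FF)=1$, $O^{2'}(\FF)=\FF$, and the focal subgroup of $\FF$ is $S$. For completeness we check that the last two conditions are automatic.

\begin{lemma}\label{two}
If $p=2$ and $O_2(\FF)=1$, then $\FF$ is reduced.
\end{lemma}

\begin{proof}
The saturated system $\FF_0=O^{2'}(\FF)$ on $S$ is normalized by $\Aut_\FF(S)$, and together they generate $\FF$ \cite[Section I.7]{AKO}. So $O_2(\FF_0)$ is normal in $\FF$, and is trivial. As $|C_V(\hat u)|=4$ for $u\neq0$, the group $V$ is characteristic in $V\langle\hat u\rangle$. Neither $V$ nor $Q$ is normal in $\FF_0$, so by Theorems \ref{standard}(2) and \ref{essential}, both $Q$ and some $E\geq V$ are $\FF_0$-essential. Let $T\geq S'=W$ be the focal subgroup of $\FF_0$.

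The involution $r\in R$ inverts some $\theta\neq1$ of odd order in $\Out_{\FF_0}(Q)$. The space $[M,\theta]$ is nondegenerate and $r$-invariant. If it had dimension $2$, then $\theta$ would permute its nonzero vectors transitively, and one of them would lie in $C_M(r)=W/Z$. Its preimage in $Q$ would then have exponent $2$ and be abelian, contradicting nondegeneracy. Hence $[M,\theta]=M$ and $Q\leq T$.

Suppose that $T=Q$. Then $\Aut_{\FF_0}(E)$ normalizes $V\cap T=W$ and centralizes $V/W$. If $E=V$, this group acts faithfully on $W$, as it has no nontrivial normal $2$-subgroup; this contradicts Lemma \ref{GL3}. If $E>V$, it normalizes the series $E'<W<V<E$, whose factors have order $2$, and so it is a $2$-group. This is also impossible. Thus $T=S$, so $\FF_0$ is reduced and is one of Oliver's two systems.

By Lemma \ref{autS}, $|\Out_\FF(S)|$ divides $3$, and an automorphism of $S$ of order $3$ permutes the three groups $V\langle\hat u\rangle$ cyclically. If $\FF_0$ is the system of $PSp_4(3)\cong PSU_4(2)$, then $|\Out_{\FF_0}(S)|=3$ already. The system of $GL_4(2)$ has three essential subgroups, each of index $2$ in $S$. One of them is $Q$, so exactly two of the groups $V\langle\hat u\rangle$ are essential, and no automorphism of order $3$ normalizes this system. In both cases $\Aut_\FF(S)=\Aut_{\FF_0}(S)$, and so $\FF=\FF_0$.
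\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=2$, combine Lemma \ref{two} with Oliver's result. Let $p$ be odd. If $O_p(\FF)\neq1$, then $\FF$ is constrained and realizable by Proposition \ref{dichotomy}. If $O_p(\FF)=1$ and $p\geq5$, apply Theorem \ref{large}. If $p=3$, then $S$ is isomorphic to a Sylow $3$-subgroup of $McL$, and \cite[Theorem 1]{BFM} states that the saturated fusion systems on this group with $O_3(\FF)=1$ are as listed in the second item.
\end{proof}

\end{document}
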